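\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nn}{\mathfrak{n}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defu}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newtheorem*{notation*}{Notation and conventions}

\begin{document}

\title{Brauer-Hilbertian fields and wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
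\maketitle

\begin{abstract}
Fein, Saltman and Schacher proved an analogue of Hilbert's irreducibility theorem for Brauer classes whose order is prime to the characteristic. We settle the remaining case. If $K$ is an infinite finitely generated field, or a function field in at least two variables over any field, then every finite subgroup of $\Br(K(t_1,\dots,t_n))$ specializes injectively into $\Br(K)$. We also determine the perfect fields $k$ for which $k(s)$ is Brauer-Hilbertian, and show that no function field of a $p$-adic curve is.
\end{abstract}

\section{Introduction}

Let $K$ be a field. A class $\alpha$ in the Brauer group of $K(t)$ has a value $\alpha(a)\in\Br(K)$ at almost every $a\in K$. Fein, Saltman and Schacher \cite{FSS} call $K$ \textbf{Brauer-Hilbertian} if, whenever the order of $\alpha$ is prime to the characteristic, $\alpha(a)$ has the same order as $\alpha$ for infinitely many $a$. Hilbert's irreducibility theorem implies that the order of a character of $\Gal(K(t))$ can be preserved under specialization, and this is the corresponding statement in cohomological degree two.

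The property has a Diophantine meaning. A Severi-Brauer variety has a rational point exactly when its class vanishes. So over a Brauer-Hilbertian field, a family of such varieties over the line, of period prime to the characteristic, has a section as soon as almost all of its rational fibres have a point. The main earlier results are these:
\begin{itemize}
\item Davenport, Lewis and Schinzel \cite{DLS} prove the statement about sections for conics over $\Q(t)$, and Serre \cite{Serre} gives a quantitative version in several variables.
\item Fein, Saltman and Schacher \cite{FSS} prove that global fields are Brauer-Hilbertian, and so are the finite separable extensions of $k(s)$ for Hilbertian $k$.
\item Harari \cite{Harari} proves that a ramified class on a variety over a number field takes nonzero values over infinitely many completions.
\end{itemize}

Two questions remain. The first is whether the theorems of \cite{FSS} hold in characteristic $p$ for classes of order divisible by $p$, for instance for conics in characteristic $2$. A nonconstant class of order prime to $p$ has a nonzero residue. This residue is a character, so Hilbert's or Chebotarev's theorem can be applied to it. A class of order $p$ may instead be wildly ramified. Moreover, it may ramify only at inseparable points of the line, and these cannot be approached by points over any completion of $K$. The second question is which function fields are Brauer-Hilbertian when the field of constants is neither finite nor Hilbertian. We know of no earlier answer to either question.

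We answer the first question affirmatively. Let $K$ be a global field or a finitely generated transcendental extension of a Hilbertian field, separable or not. Theorem~\ref{main} says that every finite subgroup of $\Br(K(t_1,\dots,t_n))$ specializes injectively on a Zariski dense subset of $K^n$. This covers all infinite finitely generated fields and all function fields in at least two variables.

For the second question we obtain a criterion (Theorem~\ref{criterion}). Let $k$ be perfect and let $\ell$ be any prime. Then $k(s)$ has the specialization property for classes of $\ell$-power order if and only if every cyclic cover of degree $\ell$ of a curve over $k$ has an inert point. In that case all function fields in one variable over $k$ have the property. The criterion holds for pseudofinite fields and fails for $p$-adic fields. In particular, the theorem of Davenport, Lewis and Schinzel is false over the Hilbertian field $\Q_p(s)$. We do not obtain a criterion for imperfect constant fields that are not Hilbertian.

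Tame classes are treated as in \cite{FSS} and \cite{Harari}. For a wild class we compare its values on two formal sections that cross the ramification divisor and have a prescribed order of contact with each other. The principle that Kato's filtration controls how such values vary is developed by Bright and Newton \cite{BN} for varieties over $p$-adic fields. We need it in equal characteristic and over arbitrary residue fields, and we prove the required formula directly.

\bigskip

Section~\ref{sec: prelim} collects the facts on Brauer groups that we use and constructs inert places of degree one. The theorems are proved in Section~\ref{sec: main}.

\begin{notation*}
``Almost all'' means all but finitely many. A place of a function field in one variable over $k$ is trivial on $k$, and a place of a number field is finite. For a place $v$ of $K$ we write $O_v$, $\kappa(v)$ and $K_v$ for the valuation ring, the residue field and the completion. A place $w$ of a finite extension $E/K$, lying over $v$, has \textbf{degree one over $K$} if $\kappa(w)=\kappa(v)$. It is \textbf{inert} in a cyclic extension $E'/E$ of prime degree $\ell$ if the residue field extension is separable of degree $\ell$.

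The letter $\ell$ denotes a prime, which may equal the characteristic. If $\psi\in H^1(E,\Z/\ell)$ is unramified at $w$, its value is $\psi(w)\in H^1(\kappa(w),\Z/\ell)$. For $b\in E^\times$, the class of the cyclic algebra is $(\psi,b)$. In characteristic $p$ we put $\wp(x)=x^p-x$, and $[a,b)$ is the cyclic class defined by the equation $\wp(x)=a$ and by $b$. Modules of differentials $\Omega_R$ are taken over $\F_p$.
\end{notation*}

\section{Preliminaries}\label{sec: prelim}

\subsection{Specialization of Brauer classes}

The Brauer group of a regular integral scheme embeds in that of its function field. A class is \textbf{defined} at a point if it comes from the local ring there, and then it has a value in the Brauer group of the residue field.

\begin{defu}
A field $K$ is \textbf{$\ell$-Brauer-Hilbertian} if for every $\alpha\in\Br(K(t))$ of $\ell$-power order there are infinitely many $a\in K$ such that $\alpha(a)$ is defined and has the same order as $\alpha$.

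It is \textbf{completely Brauer-Hilbertian} if the following holds for every $n\geq1$ and every finite subgroup $A$ of $\Br(K(t_1,\dots,t_n))$: the points $a\in K^n$ at which $\alpha\mapsto\alpha(a)$ is defined and injective on $A$ are Zariski dense.
\end{defu}

\begin{rem}\label{facts}
We use the following standard facts (see \cite{CTS} and \cite{GS}).
\begin{enumerate}
\item[(a)] For every field $K$, a class in $\Br(K(t))$ that is defined at all closed points of $\PP^1_K$ lies in $\Br(K)$.
\item[(b)] Let $L$ be a complete discretely valued field, $U\subseteq\A^1_L$ open and $\alpha\in\Br(U)$. Then $a\mapsto\alpha(a)$ is locally constant on $U(L)$. Indeed, a Severi-Brauer scheme of $\alpha-\alpha(a)$ is smooth over $U$ and has an $L$-point over $a$, so the implicit function theorem applies.
\item[(c)] Let $X$ be a regular integral scheme of finite type over a field or over $\Z$, with $\ell$ invertible on $X$. Let $D\subseteq X$ be a regular integral divisor. A class $\alpha\in\Br(X\smallsetminus D)[\ell]$ has a residue $\psi\in H^1(D,\Z/\ell)$, which vanishes if and only if $\alpha$ is defined at the generic point of $D$. Let $O$ be a discrete valuation ring and let $\Spec O\to X$ pull a local equation of $D$ back to a uniformizer. Then the residue of the pullback of $\alpha$ is the pullback of $\psi$.
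\item[(d)] If $\kappa$ is perfect, then $\Br(\kappa((\pi)))\cong\Br(\kappa)\oplus H^1(\kappa,\Q/\Z)$ (Witt). If $k$ is perfect, a class in $\Br(k(s))$ that vanishes in every completion is zero. This follows from Faddeev's exact sequence.
\end{enumerate}
\end{rem}

\subsection{Differential forms and classes of order \texorpdfstring{$p$}{p}}

Let $F$ be a field of characteristic $p$. There is a surjective homomorphism
$$\delta\colon\Omega_F\to\Br(F)[p],\qquad a\dlog b\mapsto[a,b),$$
whose kernel is generated by $dF$ and the forms $\wp(a)\dlog b$ (\cite[Section 9.2]{GS}). By Cartier's theorem, the closed forms are generated as a group by $dF$ and the forms $a^p\dlog b$. Also, $da=0$ if and only if $a\in F^p$.

Suppose $F$ is the fraction field of a discrete valuation ring $O$ with uniformizer $\pi$. Let $\Lambda\subseteq\Omega_F$ be the $O$-module generated by the forms $\dlog b$ with $b\in F^\times$. Then $\Omega_F=\bigcup_n\pi^{-n}\Lambda$, and $d(\pi^nO)\subseteq\pi^n\Lambda$ for all $n\in\Z$.

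For $a\in O$ and $b\in O^\times$, the class $[a,b)$ comes from an Azumaya algebra over $O$. The same construction works over any ring of characteristic $p$ and commutes with ring homomorphisms.

The next statement is part of the description of the ramification filtration on $\Br(F)[p]$, due to Kato \cite{Kato} and Izhboldin \cite{Izh}. See also \cite[Section 4]{Totaro}.

\begin{prop}\label{Kato}
Let $F=\kappa((\pi))$, where $\kappa$ is any field of characteristic $p$. Let $n\geq0$, $\eta\in\Omega_\kappa$ and $f\in\kappa$, and suppose
$$\omega\equiv\pi^{-n}(\eta+f\dlog\pi)\pmod{\pi^{-n+1}\Lambda}.$$
Then $\delta(\omega)\neq0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $n=0$ and $f\notin\wp(\kappa)$;
\item[(b)] $p\nmid n$, $f=0$ and $\eta\neq0$;
\item[(c)] $n>0$, $p\mid n$, and $d\eta\neq0$ or $df\neq0$.
\end{enumerate}
\end{prop}

We also need the converse, for a field that is not complete. This is the elementary half of the same theory, and we include the proof.

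\begin{lem}\label{normal form}
Let $O$ be a discrete valuation ring of characteristic $p$, with fraction field $F$, uniformizer $\pi$ and residue field $E$. Every $\alpha\in\Br(F)[p]\smallsetminus\Br(O)$ equals $\delta(\omega)$ for a form
\begin{equation}\label{omega}
\omega=\pi^{-m}\Big(\sum_i a_i\dlog b_i+f\dlog\pi\Big),\qquad m\geq0,\quad a_i,f\in O,\quad b_i\in O^\times,
\end{equation}
such that, with $\eta=\sum_i\bar a_i\dlog\bar b_i\in\Omega_E$, one of the following holds:
\begin{enumerate}
\item[(a)] $m=0$ and $\bar f\notin\wp(E)$;
\item[(b)] $p\nmid m$, $f=0$ and $\eta\neq0$;
\item[(c)] $m>0$, $p\mid m$, and $d\eta\neq0$ or $d\bar f\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a representation \eqref{omega} with $m\geq0$ minimal.

Let $m=0$. If $\bar f\in\wp(E)$, write $f=\wp(g)+\pi h$ with $g,h\in O$. Modulo $\ker\delta$ we may then replace $f\dlog\pi$ by $h\,d\pi=h(1+\pi)\dlog(1+\pi)$. This puts $\alpha$ in $\Br(O)$, contrary to assumption.

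Let $m>0$. The kernel of $\Omega_O\to\Omega_E$ is $\pi\Omega_O+O\,d\pi$, which maps into $\pi\Lambda$. Hence $\eta$ and $\bar f$ determine $\omega$ modulo $\pi^{-m+1}\Lambda$.

If $p\nmid m$, the identity $d(\pi^{-m}f)=\pi^{-m}(df-mf\dlog\pi)$ allows us to assume $f=0$. Then $\eta\neq0$ by the minimality of $m$.

Finally, suppose $p\mid m$, $d\eta=0$ and $d\bar f=0$. Write $\eta=d\bar g+\sum_j\bar c_j^{\,p}\dlog\bar e_j$ and $\bar f=\bar h^p$. Modulo $\pi^{-m+1}\Lambda$ we have
$$\omega\equiv d(\pi^{-m}g)+\sum_j(\pi^{-m/p}c_j)^p\dlog e_j+(\pi^{-m/p}h)^p\dlog\pi.$$
The right-hand side lies in $\ker\delta+\pi^{-m/p}\Lambda$. Since $m/p\leq m-1$, this contradicts minimality.
\end{proof}

\subsection{Inert places and the field crossing argument}

\begin{defu}
A field $k$ satisfies \textbf{condition $(I_\ell)$} if for every function field $E$ in one variable over $k$ and every cyclic extension $E'/E$ of degree $\ell$, some place of $E$ is inert in $E'$.

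Let $K$ be a number field or a function field in one variable over a given field. We say that $K$ has \textbf{enough $\ell$-inert places} if for every simple finite extension $E/K$ and every cyclic extension $E'/E$ of degree $\ell$, infinitely many places of $E$ of degree one over $K$ are inert in $E'$.
\end{defu}

Chebotarev properties related to $(I_\ell)$ are studied by Checcoli and D\`ebes \cite{CD}. To pass from one inert place to many of degree one, we twist the cover by a constant character. This is the field crossing argument (\cite[Section 24.1]{FJ}).

\begin{lem}\label{crossing}
Let $k$ be an infinite perfect field, let $E/K$ be a finite extension of function fields in one variable over $k$, and let $E'/E$ be cyclic of degree $\ell$. Suppose $E$ has a place $w$ such that
\begin{enumerate}
\item[(a)] $w$ is inert in $E'$, or
\item[(b)] $w$ ramifies in $E'$ and some finite extension of $\kappa(w)$ has a cyclic extension of degree $\ell$.
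\end{enumerate}
Then infinitely many places of $E$ of degree one over $K$ are inert in $E'$.
\end{lem}

\begin{proof}
Let $\psi\in H^1(E,\Z/\ell)$ define $E'$. In case (a) put $k_1=\kappa(w)$ and $\chi=\psi(w)$. In case (b) choose a finite extension $k_1/\kappa(w)$ and a nonzero $\chi\in H^1(k_1,\Z/\ell)$. In both cases $\chi\neq0$, and some compositum $E_1=Ek_1$ has a $k_1$-rational place $w_1$ over $w$.

Let $F/E_1$ be the extension, of degree $1$ or $\ell$, defined by $\psi-\chi$. In case (a) the place $w_1$ splits completely in $F$, and in case (b) it is totally ramified. Thus the smooth projective $k_1$-curve $Y$ with function field $F$ has a rational point $z_0$. In particular, it is geometrically integral. On $\Gal(F)$ we have $\psi=\chi$.

Let $C$ be the smooth projective $k$-curve with function field $K$, and let $\rho\colon Y\to C$ be the natural finite map. Let $\Sigma\subseteq C$ be a finite set of closed points containing those that lie below the places ramified in $E'/E$. It suffices to find one place of the required kind that does not lie over $\Sigma$.

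Choose $n$ prime to $\ell$ such that $nz_0$ is very ample. The scheme $Y\otimes_k\bar k$ is the disjoint union of the curves $Y^\iota$, where $\iota$ runs over the $k$-embeddings $k_1\to\bar k$. A general member of $|nz_0^\iota|$ is reduced and avoids any given finite set. It also does not contain two distinct points with the same image in $C(\bar k)$. Indeed, such pairs form a family of dimension at most one, and each pair imposes two conditions on the linear system. Choosing members for the various $\iota$ one after another, we see that for a general tuple $(Z_\iota)_\iota$ the map $\rho$ is injective on $\bigsqcup_\iota Z_\iota$ and its image avoids $\Sigma$.

As $k$ is infinite, $H^0(Y,nz_0)$ is Zariski dense in
$$H^0(Y,nz_0)\otimes_k\bar k=\bigoplus_\iota H^0(Y^\iota,nz_0^\iota).$$
So there is a reduced divisor $Z\in|nz_0|$ over $k_1$ such that $\rho(Z)$ avoids $\Sigma$ and $\rho$ is injective on the $\bar k$-points of the $k$-scheme $Z$. Since $k$ is perfect, $\kappa(z)=\kappa(\rho(z))$ for every $z\in Z$.

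Since $\ell\nmid n$, some $z\in Z$ has degree prime to $\ell$ over $k_1$. Let $y$ be the place of $E$ below $z$. It has degree one over $K$, and $\psi(y)$ is the restriction of $\chi$ to $\kappa(y)=\kappa(z)$. This restriction is nonzero, so $y$ is inert.
\end{proof}

\begin{prop}\label{enough}
The following fields have enough $\ell$-inert places:
\begin{enumerate}
\item[(a)] global fields;
\item[(b)] function fields in one variable over a Hilbertian field $k$;
\item[(c)] function fields in one variable over a perfect field $k$ that satisfies $(I_\ell)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K$ be the field in question, let $E=K(\theta)$, and let $E'/E$ be cyclic of degree $\ell$.

(a) The places of $E$ of degree one over $K$ have Dirichlet density $1$. By Chebotarev's theorem the inert places have density $1-1/\ell$.

(b) Adding an element of $K$ to $\theta$, we may assume that $\theta$ is transcendental over $k$. Let $E_0$ and $E_0'$ be the separable closures of $k(\theta)$ in $E$ and $E'$. Then $E'=E\otimes_{E_0}E_0'$.

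Since $k$ is Hilbertian, for infinitely many $c\in k$ the place $\theta=c$ of $k(\theta)$ has a single extension to $E_0'$, with separable residue field extension of degree $[E_0':k(\theta)]$. Let $y$ be the place of $E$ over $\theta=c$. As $E/E_0$ is purely inseparable, $y$ is inert in $E'$.

By the finiteness of normalization, for almost all places $y$ of $E$ the ring $O_y$ is a localization of $O_v[\theta]$, where $v$ is the place of $K$ below $y$. For such $y$ the field $\kappa(y)$ is generated over $\kappa(v)$ by the value of $\theta$. In our case this value is $c\in k$, so $y$ has degree one over $K$.

(c) If $k$ is finite use (a), and otherwise use Lemma~\ref{crossing}(a).
\end{proof}

\section{Main results}\label{sec: main}

\subsection{Values of a ramified class}

We begin with the variation of a form \eqref{omega} along formal curves. Let $\kappa$ be a field of characteristic $p$, let $R=\kappa[[\pi,z]]$ and let $F=\kappa((\pi))$. For $h\in R$ define $h_0,h_1\in\kappa$ by
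$$h\equiv h_0+h_1z\pmod{(\pi,z^2)}.$$
For $\varepsilon\in\pi\kappa[[\pi]]$ let $\varphi_\varepsilon\colon R\to\kappa[[\pi]]$ be the substitution $z\mapsto\varepsilon$. Given $m\geq1$ and finitely many elements $a_i,f\in R$ and $b_i\in R^\times$, put
$$\omega_\varepsilon=\pi^{-m}\Big(\sum_i\varphi_\varepsilon(a_i)\dlog\varphi_\varepsilon(b_i)+\varphi_\varepsilon(f)\dlog\pi\Big)\in\Omega_F.$$
Define $\eta_0,\xi\in\Omega_\kappa$ and $\mu,\lambda\in\kappa$ by
\begin{align*}
\eta_0&=\sum_ia_{i,0}\dlog b_{i,0}, &
\xi&=\sum_i\Big(a_{i,1}\dlog b_{i,0}-\frac{b_{i,1}}{b_{i,0}}\,da_{i,0}\Big),\\
\mu&=\sum_i\frac{a_{i,0}\,b_{i,1}}{b_{i,0}}, &
\lambda&=f_1+m\mu.
\end{align*}

\begin{lem}\label{variation}
We have $\omega_0\equiv\pi^{-m}(\eta_0+f_0\dlog\pi)$ modulo $\pi^{-m+1}\Lambda$. If $\varepsilon=c\pi^j$ with $c\in\kappa$ and $j\geq1$, then
$$\omega_\varepsilon-\omega_0\equiv c\,\pi^{j-m}(\xi+\lambda\dlog\pi)\pmod{\pi^{j-m+1}\Lambda+dF}.$$
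\end{lem}

\begin{proof}
For $b\in R^\times$ we have $\dlog\varphi_0(b)\equiv\dlog b_0$ modulo $\pi\Lambda$. This gives the first assertion.

For $h\in R$ we have $\varphi_\varepsilon(h)-\varphi_0(h)\equiv h_1\varepsilon$ modulo $\pi^{j+1}$. So the term containing $f$ contributes $\varepsilon\pi^{-m}f_1\dlog\pi$ to the difference.

Now let $a=a_i$ and $b=b_i$. Write $\varphi_\varepsilon(b)=\varphi_0(b)(1+\beta)$, so that $\beta\equiv(b_1/b_0)\varepsilon$ modulo $\pi^{j+1}$. Then $d\beta\in\pi^j\Lambda$, and modulo $\pi^{j+1}\Lambda$
\begin{align*}
\varphi_\varepsilon(a)\dlog\varphi_\varepsilon(b)-\varphi_0(a)\dlog\varphi_0(b)
&=\big(\varphi_\varepsilon(a)-\varphi_0(a)\big)\dlog\varphi_0(b)+\varphi_\varepsilon(a)\frac{d\beta}{1+\beta}\\
&\equiv\varepsilon a_1\dlog b_0+a_0\,d\beta.
\end{align*}
Modulo $dF$ we have
$$\pi^{-m}a_0\,d\beta\equiv-\beta\,d(\pi^{-m}a_0)=\beta\pi^{-m}(ma_0\dlog\pi-da_0).$$
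Hence the pair $(a,b)$ contributes
$$\varepsilon\pi^{-m}\Big(a_1\dlog b_0-\frac{b_1}{b_0}\,da_0+m\,\frac{a_0b_1}{b_0}\dlog\pi\Big).$$
Summing the contributions proves the formula.
\end{proof}

\begin{prop}\label{local values}
Suppose $K$ has enough $\ell$-inert places, and let $\alpha\in\Br(K(t))[\ell]$ be a class that is not in $\Br(K)$. Then for infinitely many places $v$ of $K$ there is a nonempty open subset of $K_v$ on which $\alpha$ is defined and takes nonzero values in $\Br(K_v)$.
\end{prop}

\begin{proof}
By Remark~\ref{facts}(a), there is a closed point $P$ of $\PP^1_K$ at which $\alpha$ is not defined. The assertion is unchanged by $t\mapsto1/t$, so we may assume that $P$ is given by a monic irreducible polynomial $\pi\in K[t]$. Put $E=K[t]/(\pi)$. The extension $E/K$ need not be separable. By Remark~\ref{facts}(b), it suffices to find one nonzero value of $\alpha$ over $K_v$ for infinitely many $v$.

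\medskip\noindent\textbf{Part A: Sections transversal to $P$.}
Choose a Dedekind domain $B$ with fraction field $K$, finitely generated over $\Z$ or over the constant field $k$. After inverting an element of $B$, we may assume that $\pi\in B[t]$ and that $D=\Spec B[t]/(\pi)$ is regular. If $\ell$ is not the characteristic, we also invert $\ell$. The closed points of $D$ are almost all places of $E$.

Let $y\in D$ be a closed point of degree one over $K$, lying over $v$. Let $(S,\nn)$ be the local ring of $\A^1_B$ at $y$, let $\kappa=\kappa(y)=\kappa(v)$, and let $\tau$ be a uniformizer at $v$. There is $u\in O_v$ such that $\tau$ and $z=t-u$ generate $\nn$. Since $S/(\pi)$ is regular,
\begin{equation}\label{linear}
\pi\equiv e\tau+e'z\pmod{\nn^2}
\end{equation}
with $e,e'\in\kappa$ not both zero. Replacing $u$ by $u+\tau$ if necessary, we may assume $e\neq0$. Then $\pi(u)$ is a uniformizer at $v$, and $\nn=(\pi,z)$.

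\medskip\noindent\textbf{Part B: Tame classes.}
Suppose first that $\ell$ is not the characteristic. Then $\alpha$ has a nonzero residue $\psi\in H^1(E,\Z/\ell)$ at $P$. There is an open $X\subseteq\A^1_B$ that contains almost all points of $D$ and satisfies $\alpha\in\Br(X\smallsetminus D)$. Infinitely many $y\in D\cap X$ of degree one over $K$ have $\psi(y)\neq0$. For each of them, $\alpha(u)$ has residue $\psi(y)$ at $v$ by Remark~\ref{facts}(c). So $\alpha(u)$ is nonzero over $K_v$.

From now on $\ell=p$ is the characteristic, so that $K$ is a function field over $k$. Apply Lemma~\ref{normal form} to the local ring of $P$. For almost all $y$, the elements $a_i$ and $f$ lie in $S$ and the $b_i$ lie in $S^\times$. We consider only such $y$. Then
$$\alpha=\sum_i[\pi^{-m}a_i,b_i)+[\pi^{-m}f,\pi)$$
is the class of an Azumaya algebra over $S[1/\pi]$, and its values are obtained by substitution.

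If $m=0$, take $y$ of degree one over $K$ and inert in the extension $\wp(x)=\bar f$ of $E$. Then $\alpha(u)$ is nonzero over $K_v$ by Proposition~\ref{Kato}(a).

\medskip\noindent\textbf{Part C: Choice of $y$ for a wild class.}
Let $m>0$, and let $B'$ be the ring of a nonempty affine open subset of $D$ on which $\bar a_i$, $\bar b_i^{\pm1}$ and $\bar f$ are regular. Since $B'$ is finitely presented over $k$, the module $\Omega_{B'}$ is the quotient of a free module by finitely many elements. Thus it is the direct sum of a free module and a finitely generated one. After shrinking the open subset we may assume that $\Omega_{B'}$ is free, and then so is $\Omega^2_{B'}$. Therefore each of the forms $\eta$, $d\eta$, $d\bar f$ that is nonzero over $E$ has nonzero image in the fibre of the corresponding module at almost every $y$.

Fix a cyclic extension of $E$ of degree $p$. One exists because $E$ has a discrete valuation. There are infinitely many $y$ of degree one over $K$ that are inert in it, that have the nonvanishing property just described, and whose residue field $\kappa$ is not $\F_2$. Fix such a point. Inertness gives
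$$\kappa\neq\wp(\kappa).$$

Choose a coefficient field $\kappa\subseteq\hat O_v$. Then $\hat O_v=\kappa[[\tau]]$ and $\hat S=\kappa[[\tau,z]]=\kappa[[\pi,z]]$, so we are in the situation of Lemma~\ref{variation}. The quotient of the local ring of $D$ at $y$ by the square of its maximal ideal is $\kappa[z]/(z^2)$. Hence the fibre of $\Omega_{B'}$ at $y$ is $\Omega_\kappa\oplus\kappa\,dz$, and $d\bar h$ has image $dh_0+h_1dz$ for $h\in S$. It follows that the images of our three forms are
\begin{equation}\label{fibres}
\eta\mapsto\eta_0+\mu\,dz,\qquad d\eta\mapsto d\eta_0+dz\wedge\xi,\qquad d\bar f\mapsto df_0+f_1\,dz.
\end{equation}

\medskip\noindent\textbf{Part D: Comparison of two sections.}
Call $\varepsilon=c\pi^j$, with $c\in\kappa$ and $j\geq1$, \emph{admissible} if $e'c\neq1$. In particular, $0$ is admissible. By \eqref{linear},
$$\varphi_\varepsilon(\tau)\equiv e^{-1}(\pi-e'\varepsilon)\pmod{\pi^2}.$$
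So for admissible $\varepsilon$, the map $\varphi_\varepsilon$ restricts to an isomorphism $\hat O_v\to\kappa[[\pi]]$. Under this isomorphism $\varphi_\varepsilon(t)$ corresponds to a point $u_\varepsilon\in\hat O_v$, and $\delta(\omega_\varepsilon)$ corresponds to $\alpha(u_\varepsilon)$. It therefore suffices to find an admissible $\varepsilon$ with $\delta(\omega_\varepsilon)\neq0$.

We may assume $\delta(\omega_0)=0$. We apply Proposition~\ref{Kato} to the first congruence of Lemma~\ref{variation}.
\begin{itemize}
\item If $p\nmid m$, then $f=0$, so $\eta_0=0$. By \eqref{fibres}, $\mu\neq0$, and hence $\lambda=m\mu\neq0$.
\item If $p\mid m$, then $d\eta_0=0$ and $df_0=0$. By \eqref{fibres}, either $\lambda=f_1\neq0$ or $\xi\neq0$.
\end{itemize}

Suppose $\lambda\neq0$. The set $\kappa\smallsetminus\wp(\kappa)$ is nonempty and stable under adding elements of $\wp(\kappa)$ and multiplying by $\F_p^\times$. As $\kappa\neq\F_2$, it has at least two elements. So we can choose $c$ with $c\lambda\notin\wp(\kappa)$ and $e'c\neq1$. Put $\varepsilon=c\pi^m$. By Lemma~\ref{variation},
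$$\omega_\varepsilon-\omega_0\equiv c\xi+c\lambda\dlog\pi\pmod{\pi\Lambda+dF}.$$
Hence $\delta(\omega_\varepsilon)\neq0$ by Proposition~\ref{Kato}(a).

Suppose $\lambda=0$. Then $p\mid m$, so $m\geq2$, and $\xi\neq0$. Choose $c\neq0$ with $e'c\neq1$ and put $\varepsilon=c\pi^{m-1}$. This time
$$\omega_\varepsilon-\omega_0\equiv\pi^{-1}c\xi\pmod{\Lambda+dF},$$
and $\delta(\omega_\varepsilon)\neq0$ by Proposition~\ref{Kato}(b).
\end{proof}

\begin{cor}\label{one variable}
Let $A$ be a finite subgroup of $\Br(K(t))$, and suppose that $K$ has enough $\ell$-inert places for every prime $\ell$ dividing $|A|$. Then $\alpha\mapsto\alpha(a)$ is defined and injective on $A$ for infinitely many $a\in K$.
\end{cor}

\begin{proof}
We must keep all elements of prime order nonzero. Those in $\Br(K)$ are unchanged by specialization. Let $\alpha_1,\dots,\alpha_r$ be the others. Proposition~\ref{local values} provides distinct places $v_1,\dots,v_r$ and nonempty open sets $W_i\subseteq K_{v_i}$ on which $\alpha_i$ does not vanish. By weak approximation, infinitely many $a\in K$ lie in all the $W_i$. All classes in $A$ are defined at almost all of these points.
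\end{proof}

\subsection{Finitely generated fields}

\begin{theorem}\label{main}
Let $K$ be a global field or a finitely generated transcendental extension of a Hilbertian field. Then $K$ is completely Brauer-Hilbertian. In particular, this holds for every infinite finitely generated field, and for every finitely generated extension of transcendence degree at least two of an arbitrary field.
\end{theorem}

\begin{proof}
Global fields and finitely generated transcendental extensions of any field are Hilbertian (\cite[Theorem 13.4.2]{FJ}). This shows that the last sentence follows from the rest. It also shows that $K$ is Hilbertian, and that $K$ is either global or a function field in one variable over a Hilbertian field.

Let $A$ be a finite subgroup of $\Br(K(t_1,\dots,t_n))$. Let $U\subseteq\A^n_K$ be any nonempty open set with $A\subseteq\Br(U)$. We must find a point of $U(K)$ at which $A$ specializes injectively. For $n=1$, use Proposition~\ref{enough} and Corollary~\ref{one variable}.

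For $n>1$, apply the case $n=1$ to the field $K'=K(t_1,\dots,t_{n-1})$. We obtain $g\in K'$ such that the point $(t_1,\dots,t_{n-1},g)$ lies in $U(K')$ and $A$ specializes injectively there. This point extends to a morphism $\gamma\colon V\to U$ on a nonempty open $V\subseteq\A^{n-1}_K$. By induction, $\gamma^*A$ specializes injectively at some $b\in V(K)$. Then $\gamma(b)$ is the required point.
\end{proof}

\begin{cor}\label{sections}
Let $K$ be as in Theorem~\ref{main}, let $U\subseteq\A^n_K$ be a nonempty open set, and let $X\to U$ be a Severi-Brauer scheme, for example a smooth family of conics. If $X(K)\to U(K)$ is surjective, then $X\to U$ has a rational section.
\end{cor}

\begin{proof}
The class of $X$ vanishes at every point of $U(K)$. By Theorem~\ref{main}, it vanishes in $\Br(K(t_1,\dots,t_n))$.
\end{proof}

\subsection{Function fields over perfect fields}

We first show that a cover without inert places produces a class all of whose values are locally trivial.

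\begin{lem}\label{invisible}
Let $k$ be an infinite perfect field and let $E/K$ be a finite separable extension of function fields in one variable over $k$. Suppose $E$ has a cyclic extension of degree $\ell$ in which no place is inert. Then there is $\alpha\in\Br(K(t))$ of order $\ell$ such that, for almost all $a\in K$, the class $\alpha(a)$ vanishes in every completion of $K$.
\end{lem}

\begin{proof}
Let $\psi\in H^1(E,\Z/\ell)$ define the extension, write $E=K(\theta)$, and put
$$\alpha=\cores_{E(t)/K(t)}(\psi,t-\theta).$$
Clearly $\ell\alpha=0$. To see that $\alpha\neq0$, extend scalars to $E$ and decompose $E\otimes_KE$ into fields. The diagonal factor contributes $(\psi,t-\theta)$, and the other factors contribute classes defined at $t=\theta$. So if $\alpha=0$, then $(\psi,\pi)$ comes from $\Br(E[[\pi]])=\Br(E)$, where $\pi=t-\theta$. The substitution $\pi\mapsto\pi^\ell$ fixes $\Br(E)$ and kills $(\psi,\pi)$, so $(\psi,\pi)=0$. This is impossible, because $\pi$ is not a norm from an unramified extension of $E((\pi))$ of degree $\ell$.

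For $a\in K$ with $a\neq\theta$ we have $\alpha(a)=\cores_{E/K}(\psi,a-\theta)$. The image of a corestriction in $\Br(K_v)$ is the sum of the local corestrictions. It therefore suffices to show that $(\psi,a-\theta)$ vanishes in $\Br(E_w)$ for every place $w$ of $E$.

If $\psi$ is unramified at $w$, then $w$ splits and there is nothing to prove. Suppose $\psi$ ramifies at $w$. By Lemma~\ref{crossing}(b), no finite extension of $\kappa(w)$ has a cyclic extension of degree $\ell$. So the $\ell$-Sylow subgroups of $\Gal(\kappa(w))$ are trivial. By Remark~\ref{facts}(d), $\Br(E_w)[\ell]=0$.
\end{proof}

\begin{theorem}\label{criterion}
Let $k$ be a perfect field and let $\ell$ be any prime. The following are equivalent:
\begin{enumerate}
\item[(a)] $k$ satisfies $(I_\ell)$.
\item[(b)] Every function field in one variable over $k$ is $\ell$-Brauer-Hilbertian.
\item[(c)] $k(s)$ is $\ell$-Brauer-Hilbertian.
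\end{enumerate}
If these conditions hold for every $\ell$, then every function field in one variable over $k$ is completely Brauer-Hilbertian.
\end{theorem}

\begin{proof}
Proposition~\ref{enough}(c) and Corollary~\ref{one variable} show that (a) implies (b). Clearly (b) implies (c).

Suppose (a) fails for some function field $E$. By Proposition~\ref{enough}(a), $k$ is infinite. Since $k$ is perfect, $E$ is finite and separable over some rational subfield $k(s)$. Lemma~\ref{invisible} gives a class $\alpha\in\Br(k(s)(t))$ of order $\ell$ almost all of whose values are locally trivial. These values are zero by Remark~\ref{facts}(d). So (c) fails.

For the last assertion, Corollary~\ref{one variable} gives the case $n=1$. The induction in the proof of Theorem~\ref{main} then applies, since for $n>1$ that theorem covers the field $K'$.
\end{proof}

\begin{ex}
Let $k$ be pseudofinite and let $E'/E$ be a cyclic extension of degree $\ell$ of function fields over $k$, defined by $\psi$. The constant field $k_1$ of $E$ is again pseudofinite. If $E'/E$ is a constant extension, then every $k_1$-rational place of $E$ is inert. Otherwise, choose a nonzero $\chi\in H^1(k_1,\Z/\ell)$. The cover defined by $\psi-\chi$ is geometrically integral, so it has infinitely many $k_1$-points. Almost all of them lie over inert places.

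Thus $k$ satisfies $(I_\ell)$ for every $\ell$, and all function fields in one variable over $k$ are completely Brauer-Hilbertian.
\end{ex}

For $p$-adic fields, condition $(I_\ell)$ fails because of the completely split covers that occur in Saito's class field theory \cite{Saito}.

\begin{cor}
Let $K$ be a function field in one variable over a finite extension $k$ of $\Q_p$. Then $K$ is not $\ell$-Brauer-Hilbertian for any $\ell$.
\end{cor}

\begin{proof}
We may assume that $k$ is algebraically closed in $K$. Choose $q\in k$ with $0<|q|<1$. The identity of $\bar k^\times$ induces an isogeny of Tate curves
$$\bar k^\times/q^{\ell\Z}\longrightarrow\bar k^\times/q^{\Z}$$
with constant kernel $\Z/\ell$. It is surjective on $L$-points for every finite extension $L/k$. So it defines a cyclic extension $F'/F$ of function fields of degree $\ell$, with $F'$ regular over $k$, in which every place splits.

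Regard $K$ and $F$ as finite extensions of $k(s)$. After a M\"obius transformation in one of the two embeddings, $K/k(s)$ and $F'/k(s)$ have disjoint sets of branch points. Since $\PP^1_{\bar k}$ is simply connected, $K$ and $F'$ are then linearly disjoint over $k(s)$. Hence $KF'/KF$ is cyclic of degree $\ell$, and every place splits in it.

By Lichtenbaum's duality theorem \cite{Lich}, a class in $\Br(K)$ that vanishes in every completion is zero. Now apply Lemma~\ref{invisible} with $E=KF$.
\end{proof}

\begin{rem}
Take $K=\Q_p(s)$ and $\ell=2$, and let $E$ be the function field of the Tate curve, written as a quadratic extension of $K$. The resulting class is the corestriction of a quaternion algebra from a quadratic extension. For a suitable choice of $\psi$ it is the class of a conic.

To see this, take $q$ to be a square, so that the curve has an equation $y^2=(s-e_1)(s-e_2)(s-e_3)$ with $e_i\in\Q_p$. Its \'etale double covers that split over the origin are given by the functions $s-e_i$. Thus, after renumbering, $\psi$ corresponds to $s-e_1$. With $\theta=y$, the projection formula shows that $\alpha$ is the quaternion class
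$$\big(s-e_1,\ t^2-(s-e_1)(s-e_2)(s-e_3)\big).$$
Its conic has no point over $K(t)$, although it has a $K$-point for every value of $t$ in $K$. So Corollary~\ref{sections} fails for conics over $\Q_p(s)$.
\end{rem}

\begin{thebibliography}{10}

\bibitem[BN]{BN}
M. Bright and R. Newton,
\emph{Evaluating the wild Brauer group}, Inventiones Mathematicae \textbf{234} (2023), 819--891.

\bibitem[CD]{CD}
S. Checcoli and P. D\`ebes,
\emph{Tchebotarev theorems for function fields}, Journal of Algebra \textbf{446} (2016), 346--372.

\bibitem[CTS]{CTS}
J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov,
\emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[DLS]{DLS}
H. Davenport, D. J. Lewis and A. Schinzel,
\emph{Quadratic Diophantine equations with a parameter}, Acta Arithmetica \textbf{11} (1966), 353--358.

\bibitem[FSS]{FSS}
B. Fein, D. Saltman and M. Schacher,
\emph{Brauer-Hilbertian fields}, Transactions of the AMS \textbf{334} (1992), 915--928.

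\bibitem[FJ]{FJ}
M. D. Fried and M. Jarden,
\emph{Field Arithmetic}, 3rd edition, Springer, 2008.

\bibitem[GS]{GS}
P. Gille and T. Szamuely,
\emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[Har]{Harari}
D. Harari,
\emph{M\'ethode des fibrations et obstruction de Manin}, Duke Mathematical Journal \textbf{75} (1994), 221--260.

\bibitem[Izh]{Izh}
O. T. Izhboldin,
\emph{On the cohomology groups of the field of rational functions}, in: Mathematics in St.~Petersburg, AMS Translations (2) \textbf{174} (1996), 21--44.

\bibitem[Kat]{Kato}
K. Kato,
\emph{Galois cohomology of complete discrete valuation fields}, in: Algebraic $K$-theory II, Lecture Notes in Mathematics \textbf{967}, Springer, 1982, 215--238.

\bibitem[Lic]{Lich}
S. Lichtenbaum,
\emph{Duality theorems for curves over $p$-adic fields}, Inventiones Mathematicae \textbf{7} (1969), 120--136.

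\bibitem[Sai]{Saito}
S. Saito,
\emph{Class field theory for curves over local fields}, Journal of Number Theory \textbf{21} (1985), 44--80.

\bibitem[Ser]{Serre}
J.-P. Serre,
\emph{Sp\'ecialisation des \'el\'ements de $\Br_2(\Q(T_1,\dots,T_n))$}, Comptes Rendus de l'Acad\'emie des Sciences, S\'erie I \textbf{311} (1990), 397--402.

\bibitem[Tot]{Totaro}
B. Totaro,
\emph{Cohomological invariants in positive characteristic}, International Mathematics Research Notices (2022), 7152--7201.

\end{thebibliography}
\end{document}
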